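\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[font=footnotesize]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\opt}{OPT}

\title{A Super-Constant Lower Bound for Truthful Workload Minimization in Inter-Domain Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem, posed by Mu'alem and Schapira [SODA'07], of routing traffic through $n$ selfish nodes with private link costs so as to minimize the largest workload. Since the work of Gamzu [WAOA'07], the best approximation ratio of a truthful mechanism has been known only to lie in $[2,n]$. We show that no constant ratio is achievable, by proving a lower bound of $(1-o(1))\ln n/\ln\ln n$. The bound holds for randomized mechanisms, and even under Bayesian incentive compatibility. It uses only two-tier networks with uniform traffic, and on these we match it, including the leading constant, with a deterministic mechanism. We also obtain ratio $O(\log^2 n/\log\log n)$ on two-tier networks with arbitrary traffic, and ratio $4s$ on acyclic networks in which $s$ nodes originate traffic.
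\end{abstract}

\section{Introduction}

Inter-domain routing is one of the early applications of algorithmic mechanism design. In the model of Feigenbaum, Papadimitriou, Sami and Shenker~\cite{FPSS05}, the nodes of a network are autonomous systems that incur a private cost for each packet they forward, and payments are used to elicit these costs. The VCG mechanism minimizes the total cost, but it may do so by sending all traffic through one node. Mu'alem and Schapira~\cite{MS18} therefore introduced \emph{workload minimization}. Here a node has a private per-packet cost for each of its outgoing links, the mechanism selects a routing tree towards a common destination, and the objective is the largest cost borne by any node.

A tree of minimum total cost is an $n$-approximation, where $n$ is the number of nodes, so VCG achieves ratio $n$. Mu'alem and Schapira proved lower bounds of $\frac{1+\sqrt5}{2}\approx1.618$ for deterministic mechanisms and $\frac{3+\sqrt5}{4}\approx1.309$ for universally truthful ones. Gamzu~\cite{Gam11} raised both to $2$. The journal version of~\cite{MS18} lists narrowing the remaining gap as a long-standing open question. To our knowledge, neither end of $[2,n]$ has moved since 2007. In particular, it was not known whether a constant ratio is possible. We answer this question in the negative.

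The same list asks about makespan minimization on unrelated machines, the problem of Nisan and Ronen~\cite{NR01}, which is now well understood. Christodoulou, Koutsoupias and Kov\'acs~\cite{CKK23} showed that the deterministic ratio is $n$, and a lower bound of $\frac{n+1}{2}$ for truthfulness in expectation has recently been proved~\cite{ACKKS26,Li26,WXZ26}. Leucci, Mamageishvili and Penna~\cite{LMP18} gave a deterministic lower bound of $n$ for min-max path and arborescence problems in which an agent may own edges throughout the graph. In all of these problems an agent can be given many separately priced tasks or edges at once. A node of a routing tree uses only one link, so these constructions do not apply directly to it.

\subsection{Our Results and Techniques}

Our main result (Theorem~\ref{th:lower}) is a lower bound of $(1-o(1))\ln n/\ln\ln n$. It makes no computational assumption. We prove it for randomized Bayesian incentive compatible mechanisms with independent types, so it also covers deterministic, universally truthful and truthful-in-expectation mechanisms.

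The hard networks are \emph{two-tier}: they consist of \emph{stubs}, which carry only their own traffic, and \emph{providers}, which forward traffic directly to the destination. Every node originates one packet. For such networks we give a deterministic truthful mechanism with ratio $(1+o(1))\ln n/\ln\ln n$ (Theorem~\ref{th:twotier}). This determines their optimal ratio, up to lower-order terms, under all four notions of truthfulness. With arbitrary traffic, our guarantee is weaker by a logarithmic factor.

The lower bound uses many nodes that originate traffic. In acyclic networks this is necessary: if there are only $s$ such nodes, ratio $4s$ is achievable however large the network is (Theorem~\ref{th:acyclic}). Table~\ref{tab:results} collects the bounds. We do not improve the upper bound of $n$ for unrestricted networks, and the exact growth rate there remains open.

\begin{table}[t]
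\centering
\begin{tabular}{llcc}
\toprule
 & Networks & Lower bound & Upper bound\\
\midrule
Previous work & all & $2$ & $n$\\
\midrule
This paper & all & $(1-o(1))\Lambda$ & \\
 & two-tier, uniform traffic & $(1-o(1))\Lambda$ & $(1+o(1))\Lambda$\\
 & two-tier, arbitrary traffic & $(1-o(1))\Lambda$ & $O(\Lambda\log n)$\\
 & acyclic, $s$ senders & & $4s$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios for truthful workload minimization, with $\Lambda=\ln n/\ln\ln n$. The first row is from~\cite{Gam11,MS18}. All upper bounds are deterministic.}
\label{tab:results}
\end{table}

For the lower bound we arrange providers $0,\dots,D$ so that their capacities grow geometrically. Stubs of type $j$ are too numerous for the providers below $j$, yet each of them saves one unit by going there. The mechanism must therefore pay about one unit more for each step up the sequence. These increments add up, and a stub that could have used provider $0$ for free then prefers to accept a workload of almost $D$. We make this precise by a single application of cycle monotonicity~\cite{Roc87}, a tool brought to scheduling by Lavi and Swamy~\cite{LS09}. A similar accumulation of payments underlies the $\Omega(\log n/\log\log n)$ bound of Cohen et al.~\cite{CFFKO12} for \emph{envy-free} scheduling. Controlling an allocation by means of many identical copies also appears, for tasks, in~\cite{ACKKS26}.

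The two-tier mechanism minimizes a potential that is linear in the workloads of the stubs and quadratic in the loads of the providers. A stub faces a weighted VCG mechanism, while a provider faces a monotone one-parameter rule~\cite{AT01}. The analysis adapts the factorial growth argument used to bound the price of anarchy in load balancing~\cite{CV07,AART06}.

\section{Notation and Preliminaries}

This section fixes the model and records the two standard facts about incentives that we need.

\subsection{Inter-Domain Routing}

A \emph{network} is a directed graph on a set $V$ of $n$ nodes and a destination $d\notin V$. The destination has no outgoing links and is reachable from every node. Node $v$ originates $t_v\ge0$ units of traffic, and is a \emph{sender} if $t_v>0$. Traffic is \emph{uniform} if $t_v=1$ for all $v$. The graph and the traffic are public. The private \emph{type} of $v$ is a vector $c_v$ that gives a per-packet cost $c_{vu}\ge0$ for each outgoing link $(v,u)$.

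A \emph{routing} $\sigma$ selects one outgoing link $(v,\sigma(v))$ for each node, so that the selected links form a tree directed towards $d$. The \emph{load} $\ell_v(\sigma)$ is the total traffic of the nodes whose route contains $v$, including $v$ itself. The \emph{workload} of $v$ is $\ell_v(\sigma)\,c_{v\sigma(v)}$.

\begin{definition}[Two-tier network]
A network is \emph{two-tier} if $V$ can be partitioned into \emph{providers} and \emph{stubs} so that the only outgoing link of a provider leads to $d$, and every outgoing link of a stub leads to a provider or to $d$. For a provider $a$ we abbreviate $c_{ad}$ to $c_a$.
\end{definition}

\subsection{Truthfulness and Monotonicity}

A \emph{mechanism} for a network maps reported types to a routing and to a payment for each node, possibly at random. Expected payments are assumed finite. The \emph{utility} of a node is its payment minus its workload under its true type. Since a sender must carry its own traffic at any cost, no participation constraint is imposed.

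\begin{definition}[Truthfulness]
A mechanism is \emph{truthful in expectation} if reporting the true type maximizes each node's expected utility, whatever the others report. A deterministic mechanism with this property is \emph{truthful}, and a distribution over truthful mechanisms is \emph{universally truthful}. Given a prior under which the types are independent, a mechanism is \emph{Bayesian incentive compatible} (BIC) if, for each node and each of its possible types, the true report maximizes its expected utility when the others draw their types from the prior and report them.
\end{definition}

Each of the first three properties implies BIC for every finitely supported product prior.

Consider a set of stubs with unit traffic and links to the same providers, whose types are identically distributed on a finite set. For a type $\tau$ in this set, let $x_i(\tau)$ be the probability that a stub is routed through provider $i$, conditional on having type $\tau$, averaged over the stubs.

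\begin{lemma}[Cycle monotonicity~\cite{Roc87}]\label{lem:cycle}
Let $\tau_0,\dots,\tau_D$ be types of positive probability, and put $\tau_{D+1}=\tau_0$. Every BIC mechanism satisfies
\[
\sum_{j=0}^{D}(\tau_j-\tau_{j+1})\cdot x(\tau_j)\le0 .
\]
\end{lemma}

\begin{proof}
Let $p(\tau)$ be the expected payment to a stub of type $\tau$, averaged over the stubs. By independence, a stub that reports $\tau_j$ faces the same distribution of outcomes whatever its true type is. Averaging the incentive constraints over the stubs gives
\[
p(\tau_{j+1})-\tau_{j+1}\cdot x(\tau_{j+1})\ \ge\ p(\tau_j)-\tau_{j+1}\cdot x(\tau_j).
\]
The payments cancel when we sum over $j=0,\dots,D$.
\end{proof}

For the upper bounds we use the usual payments for one-parameter agents.

\begin{lemma}[\cite{Mye81,AT01}]\label{lem:oneparam}
Let $f:[z_0,\infty)\to\mathbb{R}$ be nonincreasing, and let $P_f(z)=zf(z)-\int_{z_0}^z f$. For every $z^*\ge z_0$, the function $z\mapsto P_f(z)-z^*f(z)$ is maximized at $z=z^*$.
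\end{lemma}

\begin{proof}
Its value at $z^*$ minus its value at $z$ equals $\int_{z^*}^{z}(f(u)-f(z))\,du$. This is nonnegative both for $z\ge z^*$ and for $z\le z^*$.
\end{proof}

\subsection{Approximation Ratio}

Write $W(\sigma,c)$ for the largest workload under routing $\sigma$ and types $c$, and let $\opt(c)=\min_\sigma W(\sigma,c)$.

\begin{definition}[Approximation ratio]
A mechanism has \emph{approximation ratio} $\rho$ if its output satisfies $\E[W(\sigma,c)]\le\rho\opt(c)$ for every $c$. Its \emph{Bayesian ratio} under a prior is $\E[W(\sigma,c)]/\E[\opt(c)]$, where the expectations are also over $c$.
\end{definition}

The Bayesian ratio never exceeds the approximation ratio. It is therefore enough to prove a lower bound on the Bayesian ratio of BIC mechanisms.

\section{Lower Bound}

The construction has two integer parameters $D\ge1$ and $k\ge2$, and a real parameter $\theta\in(0,1)$. We choose them in Section~\ref{sec:main}. Put
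\[
m_j=k^{2j+2}\quad(j=0,\dots,D),\qquad N=m_0+\dots+m_D .
\]
There are $D+1$ providers, numbered $0,\dots,D$, and $N$ stubs. Each stub has a link to every provider and no other link. Traffic is uniform. Since $k\ge2$, the number of nodes is
\begin{equation}\label{eq:size}
\sum_{j=0}^D(m_j+1)\le\frac54\cdot\frac43\,m_D<2k^{2D+2}.
\end{equation}

Provider $i$ has cost $1/m_i$ with probability one. Independently, each stub has type $\tau_j$ with probability $m_j/N$, where the cost of its link to provider $i$ is
\[
\tau_0(i)=\theta i,\qquad \tau_j(i)=\max\{0,\,i-j+1\}\quad(j=1,\dots,D).
\]
With one row for each type and one column for each provider, these costs are
\[
\begin{bmatrix}\tau_0\\ \tau_1\\ \tau_2\\ \tau_3\\ \vdots\\ \tau_D\end{bmatrix}
=
\begin{bmatrix}
0&\theta&2\theta&3\theta&\cdots&D\theta\\
0&1&2&3&\cdots&D\\
0&0&1&2&\cdots&D-1\\
0&0&0&1&\cdots&D-2\\
\vdots&\vdots&\vdots&\vdots&\ddots&\vdots\\
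0&0&0&0&\cdots&1
\end{bmatrix}.
\]
The number $N_j$ of stubs of type $\tau_j$ is binomial, with mean $m_j$ and variance at most $m_j$. Hence
\begin{equation}\label{eq:dev}
\E|N_j-m_j|\le\sqrt{m_j}=k^{j+1}.
\end{equation}
The diagonal of the matrix gives a good routing.

\begin{lemma}\label{lem:opt}
$\E[\opt(c)]\le\frac{k+1}{k-1}$.
\end{lemma}

\begin{proof}
Send every stub of type $\tau_j$ to provider $j$. Each stub then has workload at most $1$, and provider $j$ has workload $(N_j+1)/m_j$. By~\eqref{eq:dev},
\[
\E[\opt(c)]\le1+\sum_{j=0}^D\frac{\E|N_j-m_j|+1}{m_j}\le1+\sum_{j=0}^D\frac{2}{k^{j+1}}\le1+\frac2{k-1}.\qedhere
\]
\end{proof}

Fix a BIC mechanism for this prior, and let $A=\E[W(\sigma,c)]$. We track the quantities
\[
q_j=\sum_{i<j}x_i(\tau_j)\quad(j=1,\dots,D),\qquad y=\tau_0\cdot x(\tau_0).
\]
Thus $q_j$ is the probability that a stub of type $\tau_j$ gets a free link, and $y$ is the expected workload of a stub of type $\tau_0$. Incentives prevent these quantities from all being small.

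\begin{lemma}\label{lem:tradeoff}
$\displaystyle D\le\frac{y}{\theta}+\frac1{1-\theta}\sum_{j=1}^Dq_j$.
\end{lemma}

\begin{proof}
We evaluate the terms in Lemma~\ref{lem:cycle}. Since $\tau_1=\tau_0/\theta$,
\[
(\tau_0-\tau_1)\cdot x(\tau_0)=-\frac{1-\theta}{\theta}\,y .
\]
For $1\le j<D$, the vector $\tau_j-\tau_{j+1}$ equals $1$ in the coordinates $i\ge j$ and $0$ elsewhere, so
\[
(\tau_j-\tau_{j+1})\cdot x(\tau_j)=1-q_j .
\]
Finally, $\tau_D$ is the indicator vector of provider $D$, and no entry of $\tau_0$ exceeds $\theta D$. This gives
\[
(\tau_D-\tau_0)\cdot x(\tau_D)\ge1-q_D-\theta D .
\]
Adding up, we get $(1-\theta)D-\sum_jq_j-\frac{1-\theta}{\theta}y\le0$. Divide by $1-\theta$.
\end{proof}

We next bound both terms of Lemma~\ref{lem:tradeoff} in terms of $A$.

\subsection{Workloads of the Providers}

In every outcome, the load of provider $i$ is at most $m_iW(\sigma,c)$. Its expected load is therefore at most $m_iA$. The expected number of stubs of type $\tau_j$ that use a provider below $j$ is $m_jq_j$. It follows that
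\begin{equation}\label{eq:q}
q_j\le A\sum_{i<j}\frac{m_i}{m_j}\le\frac{A}{k^2-1}\qquad(j=1,\dots,D).
\end{equation}

\subsection{Workloads of the Stubs}

Let $Z$ be the total workload of the stubs of type $\tau_0$, so that $\E[Z]=m_0y$. In every outcome,
\[
Z\le N_0\min\{W(\sigma,c),\theta D\}\le m_0W(\sigma,c)+|N_0-m_0|\,\theta D .
\]
Take expectations, use~\eqref{eq:dev}, and divide by $m_0=k^2$ to obtain
\begin{equation}\label{eq:y}
y\le A+\frac{\theta D}{k}.
\end{equation}

\subsection{Main Result}\label{sec:main}

\begin{theorem}\label{th:lower}
Let $D\ge1$, $k\ge2$ and $n\ge2k^{2D+2}$ be integers. There is a two-tier network with $n$ nodes and uniform traffic, and a finitely supported product prior, for which every BIC mechanism has Bayesian ratio at least
\begin{equation}\label{eq:bound}
\frac{(k-1)^2}{k(k+1)}\cdot\frac{D}{\bigl(1+\sqrt{D/(k^2-1)}\bigr)^2}.
\end{equation}
For suitable $D$ and $k$, this is $(1-o(1))\ln n/\ln\ln n$. The same bounds hold for the approximation ratio of deterministic truthful, universally truthful and truthful-in-expectation mechanisms.
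\end{theorem}

\begin{proof}
By~\eqref{eq:size}, the construction has fewer than $n$ nodes. Add providers with cost $0$ and no incoming links until there are exactly $n$. They do not affect any of the estimates above.

Let $\eta=D/(k^2-1)$. Substituting~\eqref{eq:q} and~\eqref{eq:y} into Lemma~\ref{lem:tradeoff} yields
\[
\Bigl(1-\frac1k\Bigr)D\le A\Bigl(\frac1\theta+\frac{\eta}{1-\theta}\Bigr).
\]
We use the prior with $\theta=1/(1+\sqrt\eta)$, for which the last factor equals $(1+\sqrt\eta)^2$. Together with Lemma~\ref{lem:opt}, this proves~\eqref{eq:bound}.

For large $n$, take
\[
k=\bigl\lceil\sqrt{\ln n}\,\bigr\rceil,\qquad D=\Bigl\lfloor\frac{\ln(n/2)}{2\ln k}\Bigr\rfloor-1 .
\]
Then $2k^{2D+2}\le n$ and $D=(1-o(1))\ln n/\ln\ln n$. Moreover, $k\to\infty$ and $\eta=O(1/\ln\ln n)$, so~\eqref{eq:bound} equals $(1-o(1))D$. The last statement follows because the mechanisms it names are BIC, and their approximation ratio is at least their Bayesian ratio.
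\end{proof}

\section{Upper Bounds}

We first show that Theorem~\ref{th:lower} is asymptotically tight on the networks that it uses. We then treat acyclic networks of any depth.

\subsection{Two-Tier Networks}

Let $g(n)$ be the largest integer $h$ with $h!\le n$. By Stirling's formula, $g(n)=(1+o(1))\ln n/\ln\ln n$. For convenience, we treat $d$ as an additional provider with the fixed cost $c_d=0$.

Stubs without traffic use an arbitrary fixed link and receive no payment. The other stubs are divided into \emph{classes} $C_q=\{v:2^q\le t_v<2^{q+1}\}$, for $q\in\mathbb{Z}$. Separately for each nonempty class $C$, the mechanism chooses the links of its stubs so as to minimize
\begin{equation}\label{eq:potential}
\Phi_C(\sigma)=\sum_{v\in C}t_v^2\,c_{v\sigma(v)}+\frac12\sum_ac_aL_a^2,
\qquad\text{where}\quad L_a=\sum_{v\in C:\,\sigma(v)=a}t_v .
\end{equation}
Ties are broken by a fixed order. Under uniform traffic there is a single class, and minimizing~\eqref{eq:potential} is a convex-cost flow problem, solvable in polynomial time.

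\begin{lemma}\label{lem:truthful}
There are payments that make this rule truthful.
\end{lemma}

\begin{proof}
Pay a stub $v\in C$ the amount $t_vc_{v\sigma(v)}-\Phi_C(\sigma)/t_v$, computed from the reports. Its own reported costs cancel in this expression. Its utility is thus $-\Phi_C(\sigma)/t_v$, evaluated at its true type and the reports of the others. A true report makes the mechanism maximize this quantity.

Now fix a provider $a$, a class, and all other reports. Suppose that the reports $z<z'$ give $a$ the amounts $L$ and $L'$ of traffic from this class. Adding the two optimality inequalities gives $(z'-z)(L'^2-L^2)\le0$, so $L'\le L$. Summing over the classes, the load of $a$ is a nonincreasing function $f$ of its report. By Lemma~\ref{lem:oneparam} with $z_0=0$, the payment $P_f$ makes a true report optimal.
\end{proof}

To analyze the workloads, let $\sigma$ be the output and $\sigma^*$ an optimal routing. If $\opt(c)=0$, then $\Phi_C(\sigma)\le\Phi_C(\sigma^*)=0$ for every class, and $c_at_a=0$ for every provider $a\ne d$. In that case $W(\sigma,c)=0$. Otherwise we scale the costs so that $\opt(c)=1$, which does not change the minimizers of~\eqref{eq:potential}.

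Fix a class $C$. Let $L_a$ and $L_a^*$ be the traffic that it sends to $a$ under $\sigma$ and $\sigma^*$, respectively, and put
\[
w_a=c_aL_a,\qquad \gamma_v=t_vc_{v\sigma(v)} .
\]
Note that $c_aL_a^*\le1$ for all $a$.

\begin{lemma}\label{lem:move}
Let $v\in C$, $a=\sigma(v)$ and $b=\sigma^*(v)$. Then
\[
\gamma_v+\frac{w_a}{2}\ \le\ \gamma_v+w_a-\frac{c_at_v}{2}\ \le\ w_b+\frac32 .
\]
\end{lemma}

\begin{proof}
The first inequality holds because $t_v\le L_a$. If $a=b$, the second follows from $\gamma_v\le1$. Otherwise, moving $v$ from $a$ to $b$ cannot decrease $\Phi_C$. Dividing the change by $t_v$, we get
\[
0\le t_vc_{vb}-\gamma_v+w_b+\frac{c_bt_v}{2}-w_a+\frac{c_at_v}{2}.
\]
Both $t_vc_{vb}$ and $c_bt_v$ are at most $\opt(c)=1$.
\end{proof}

The next lemma turns large workloads into growth of traffic. For a set $B$ of providers, write $L(B)=\sum_{a\in B}L_a$.

\begin{lemma}\label{lem:growth}
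Let $B,B'$ be sets of providers such that, for $v\in C$, $\sigma(v)\in B$ implies $\sigma^*(v)\in B'$. If $w_b\ge\alpha>0$ for all $b\in B'$, then $L(B')\ge\alpha L(B)$.
\end{lemma}

\begin{proof}
Every $b\in B'$ has $c_b>0$ and $L_b^*\le1/c_b\le L_b/\alpha$. Hence $L(B)\le\sum_{b\in B'}L_b^*\le L(B')/\alpha$.
\end{proof}

\begin{theorem}\label{th:twotier}
On two-tier networks, the deterministic truthful mechanism above has approximation ratio at most $g(n)+5$ under uniform traffic, and $O(\log^2n/\log\log n)$ under arbitrary traffic.
\end{theorem}

\begin{proof}
\textbf{Uniform traffic.} Every provider other than $d$ carries its own packet, so $c_a\le1$ for all $a$. Let $a_0$ maximize $w_a$, and put $\bar w=w_{a_0}$. Form a directed graph on the providers with an arc from $\sigma(v)$ to $\sigma^*(v)$ for each stub $v$. Let $B_r$ be the set of providers reachable from $a_0$ along at most $r$ arcs.

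Take $b\in B_r\setminus\{a_0\}$ and a shortest path from $a_0$ to $b$. Move each stub on this path to its provider under $\sigma^*$. The first sum in~\eqref{eq:potential} grows by at most $r$. Provider $a_0$ loses one packet, $b$ gains one, and all other loads stay the same. By the optimality of $\sigma$,
\[
0\le r+c_b\bigl(L_b+\tfrac12\bigr)-c_{a_0}\bigl(L_{a_0}-\tfrac12\bigr)\le r+w_b-\bar w+1 .
\]
Thus $w_b\ge\bar w-r-1$ for all $b\in B_r$, including $b=a_0$.

Let $h=\lfloor\bar w\rfloor-2$, and suppose that $h\ge1$. For $r=1,\dots,h$, Lemma~\ref{lem:growth} gives $L(B_r)\ge(h+1-r)L(B_{r-1})$. Since $L(B_0)\ge1$ and $L(B_h)\le n$, we obtain $h!\le n$. So $h\le g(n)$, which is also true when $h\le0$. It follows that $\bar w<g(n)+3$. Each provider has workload at most $\bar w+1$, and by Lemma~\ref{lem:move} each stub has workload at most $\bar w+\frac32$.

\medskip
\textbf{Arbitrary traffic.} Fix a class $C=C_q$. Let $U=\sigma^*(C)$, and now put $\bar w=\max_{b\in U}w_b$. The traffic values within $C$ differ by a factor of less than $2$, so $c_at_v\le2$ for all $a\in U$ and $v\in C$. Lemma~\ref{lem:move} then shows that
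\[
w_{\sigma^*(v)}\ge w_{\sigma(v)}-\tfrac52\qquad\text{whenever }v\in C\text{ and }\sigma(v)\in U .
\]
Define $B_r=\{b\in U:w_b\ge\bar w-\frac52r\}$ and $h=\lfloor2\bar w/5\rfloor-1$. If $h\ge1$, Lemma~\ref{lem:growth} gives $L(B_r)\ge\frac52(h+1-r)L(B_{r-1})$ for $r=1,\dots,h$. Since $L(B_0)\ge2^q$ and $L(B_h)\le n2^{q+1}$, we get $(5/2)^hh!\le2n$, and hence $h!\le n$. In all cases, $\bar w<\frac52(g(n)+2)$. By Lemma~\ref{lem:move}, every $\gamma_v$ and every $w_a$ is at most
\[
2\bar w+3\le G,\qquad\text{where}\quad G=5g(n)+13 .
\]

This bounds the workloads of the stubs. It remains to add up the contributions of the classes to a provider $a$ with $c_a>0$. A class $C_q$ with $c_a2^q>G$ sends nothing to $a$. The classes with $c_a2^{q+1}\le1/n$ together contribute at most $1$, as they contain at most $n$ stubs. The remaining classes satisfy $\frac1{2n}<c_a2^q\le G$, so there are at most $1+\log_2(2nG)$ of them. The provider's own traffic contributes at most $1$. Its workload is therefore at most
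\[
2+G\bigl(1+\log_2(2nG)\bigr)=O\Bigl(\frac{\log^2n}{\log\log n}\Bigr).\qedhere
\]
\end{proof}

\subsection{Acyclic Networks}

VCG can lose a linear factor even with one sender, because it adds up the costs along a route. We avoid this by rounding after every link. For $z>0$, let $[z]$ be the largest number of the form $2^q$, $q\in\mathbb{Z}$, that is at most $z$, and put $[0]=0$.

Set $\lambda(d)=0$ and process the nodes in reverse topological order. For node $v$, define
\[
\mu(v)=\min_{u}\{c_{vu}+\lambda(u)\},\qquad\lambda(v)=[\mu(v)],
\]
where $u$ ranges over the out-neighbours of $v$. Let $\sigma(v)$ be the first minimizer in a fixed order. Since the network is acyclic, $\sigma$ is a routing. We call $\lambda(v)$ the \emph{label} of $v$.

\begin{lemma}\label{lem:labels}
Fix the reports of all nodes except $v$. The load of $v$ is a nonincreasing function of $\mu(v)$.
\end{lemma}

\begin{proof}
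The links chosen by the other nodes determine the load of $v$, and they depend on its report only through $\mu(v)$. Suppose that $\mu(v)$ decreases. By induction, no label increases. Call a node \emph{improved} if its label strictly decreases.

Consider a node $u\ne v$ whose new successor $u'$ is not improved. The value $c_{uu'}+\lambda(u')$ has not changed, and no competing value has increased. So $u'$ was already a minimizer, $\mu(u)$ is unchanged, and every old minimizer is still one. By the tie-breaking rule, $u'$ was also the old successor. In other words, if $u\neq v$ is improved or changes its link, then its new successor is improved. As $d$ is not improved, the new route of every improved node contains $v$.

Now take a route that contained $v$ before the change. If no node preceding $v$ changes its link, the route still contains $v$. Otherwise, the first node that does so moves to an improved node, and the route again reaches $v$.
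\end{proof}

\begin{theorem}\label{th:acyclic}
On acyclic networks with $s\ge1$ senders, there is a deterministic truthful mechanism with approximation ratio $4s$.
\end{theorem}

\begin{proof}
We start with the payments. Fix the reports of all nodes except $v$. By acyclicity, the labels of the out-neighbours of $v$ do not depend on its report. If $z_0$ is the least of these labels, then $\mu(v)$ ranges over $[z_0,\infty)$. Let $f$ be the function in Lemma~\ref{lem:labels}. When a report results in $\mu(v)=z$ and $\sigma(v)=u$, pay $P_f(z)-\lambda(u)f(z)$. Let $c_v$ be the true type, and let $z^*$ be the value of $\mu(v)$ under a true report. The utility of $v$ is
\[
P_f(z)-\bigl(c_{vu}+\lambda(u)\bigr)f(z)\le P_f(z)-z^*f(z)\le P_f(z^*)-z^*f(z^*),
\]
by Lemma~\ref{lem:oneparam}. A true report attains the right-hand side.

For the ratio, fix a sender $v$ and let $\beta=\opt(c)/t_v$. Every link on its route in an optimal routing costs at most $\beta$. We claim that $\lambda(v)\le2\beta$. If $\beta=0$, all labels on that route are zero. Otherwise, choose $q$ with $\beta<2^q\le2\beta$ and follow the route backwards from $d$. If the successor of a node $u$ has label at most $2^q$, then $\mu(u)\le\beta+2^q<2^{q+1}$, so $\lambda(u)\le2^q$. This proves the claim.

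For every node $u$, the label $\lambda(\sigma(u))$ is at most $\mu(u)$ and is either zero or a power of two. It is therefore at most $\lambda(u)$. Hence each node $u$ on the route of $v$ under $\sigma$ satisfies
\[
c_{u\sigma(u)}\le\mu(u)\le2\lambda(u)\le2\lambda(v)\le4\beta .
\]
The traffic of $v$ thus adds at most $4\opt(c)$ to any workload. Summing over the $s$ senders completes the proof.
\end{proof}

\end{document}
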